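# A Short Proof of the Distortion Theorem for Analog Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the transmission of uniformly distributed real samples over an additive noise channel whose noise level is unknown to the encoder. Santhi and Vardy showed that a single superposition of binary codes can deliver $B$ further binary digits of every sample each time the signal-to-noise ratio grows by a fixed factor. We give a short, self-contained proof of their theorem. One identity between conditional entropies replaces the multistage decoder, the induction over its stages and the study of the signal's density. The proof gives distortion $4^{-kB}$ at the $k$th receiver for every weight $w$, which implies the stated value $(1-w)^{kB}$ whenever $w\leqslant 3/4$. We also show that the stated value fails in general for larger $w$, and that the noise cannot be completely arbitrary.

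## I. Introduction

A transmitter that does not know the noise level would like one encoding of its source to serve every receiver, with the distortion falling quickly as the channel improves. Ziv [Ziv70] showed that sufficiently regular modulation maps cannot use extra bandwidth to make this fall arbitrarily fast. Mittal and Phamdo [MP02] designed hybrid digital-analog codes for the problem, and Reznic, Feder and Zamir [RFZ06] bounded what two receivers can achieve together.

Santhi and Vardy [SV06] escaped Ziv's restriction by encoding the bit planes of the source with binary codes and superposing infinitely many codewords, in the manner of Cover [Cov72]. Their main result, [SV06, Theorem IV.1], specifies the bandwidth expansion and the distortion at each of a geometric sequence of signal-to-noise ratios (SNRs). Later, Taherzadeh and Khandani [TK08] reached the optimal slope of distortion against SNR with single-sample maps, and Bhattad and Narayanan [BN10] approached it by superposition for a Gaussian source. Those works concern the slope. We know of no other proof of the theorem itself, with its prescribed bandwidth, SNRs and distortions.

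In this paper we keep the encoder of [SV06], with coset codes as its components, and analyze it through equivocation. The uncertainty of the $k$th receiver about the first $k$ levels is exactly the sum of the uncertainties of the first $k$ receivers about the first level. Jensen's inequality shows that each of these terms vanishes, and the theorem follows. We use no result of [SV06] and no coding theorem.

The next two sections fix the model and the code, and Section IV contains the whole proof. Section V shows why the printed statement needs two qualifications. Section VI compares the argument with earlier ones and credits its ingredients.

## II. The Model and the Rate-Distortion Bound

The source block $S$ has $m$ independent entries, uniform on $[-\sqrt3,\sqrt3)$. An encoder maps it to $\mathbf y\in\mathbb R^n$, with average power at most one. Fix an integer $B\geqslant1$ and a weight $0<w<1$, and put

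$$\beta=\sqrt{1-w},\qquad a_j=\sqrt w\,\beta^{j-1}\quad (j\geqslant 1).$$

Thus $a_{j+1}=\beta a_j$ and $\sum_j a_j^2=1$.

Let $V$ have a pdf, mean zero and variance $1/\gamma$. Let $\mathbf v$ consist of $n$ independent copies of $V$, independent of the source. *Receiver $k$* observes

$$\mathbf r_k=\mathbf y+\beta^{k-1}\mathbf v,$$

so its SNR is $\gamma/(1-w)^{k-1}$. Its distortion is $D_k=\frac1m E\|S-\widehat S\|^2$.

As in [SV06, Section II], distortion is measured in the limit of long blocks. Values $\delta_1,\delta_2,\ldots$ are *simultaneously achievable at bandwidth expansion $N$* if one sequence of encoders has $n/m\to N$ and $\limsup D_k\leqslant\delta_k$ for every fixed $k$.

For independent fair signs $X_1,X_2,\ldots$, independent of $V$, define

$$Z_\ell=\sum_{j\geqslant2}a_jX_j+\beta^{\ell-1}V,\qquad C_\ell=I(X_1;\,a_1X_1+Z_\ell),\qquad C=C_1 .$$

Information is measured in bits. The variable $Z_1$ is the noise $\mathbf z_{\gamma,w}$ of [SV06], and $C$ is their $C(p_{\mathbf z_{\gamma,w}},w\gamma/(1+(1-w)\gamma))$. For symmetric noise, including Gaussian noise, $C$ is the binary-input capacity. For asymmetric noise we take it to be the rate for fair inputs, since the construction in [SV06] requires fair coded bits.

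In this notation, their theorem asserts that the distortions $(1-w)^{kB}$ are simultaneously achievable at expansion $B/C$, using capacity-achieving binary codes for the channel with noise $Z_1$.

Only in Section V will we need the Shannon lower bound

$$D_k\geqslant\frac{6}{\pi e}\,4^{-I(S;\mathbf r_k)/m}\geqslant 0.7\cdot4^{-I(S;\mathbf r_k)/m}.\tag{1}$$

It follows from $I(S;\mathbf r_k)\geqslant h(S)-h(S-\widehat S)\geqslant\frac m2\log_2\frac{12}{2\pi eD_k}$.

## III. Construction of the Codes

Rescale each sample to $[0,1)$ and expand it in base two. Let $U_j\in\mathbb F_2^{mB}$ collect the digits in positions $(j-1)B+1,\ldots,jB$ of all $m$ samples. The *levels* $U_1,U_2,\ldots$ are independent and uniform. We write $U^k=(U_1,\ldots,U_k)$.

Choose an $n\times mB$ binary matrix $G$ and vectors $d_1,d_2,\ldots\in\mathbb F_2^n$, all uniformly and independently of each other, the source and the noise. Call this collection $\mathcal C$. With signs taken coordinatewise, the component codes and the transmitted vector are

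$$c_j(u)=(-1)^{Gu+d_j},\qquad \mathbf y=\sum_{j\geqslant1}a_j\,c_j(U_j).\tag{2}$$

The randomness of $\mathcal C$ serves only the analysis. We will fix one realization at the end.

## IV. The Main Results

The first lemma reduces every receiver's task to a question about the first level.

**Lemma IV.1** *For every $k\geqslant1$,*

$$H(U^k\mid\mathbf r_k,\mathcal C)=\sum_{\ell=1}^kH(U_1\mid\mathbf r_\ell,\mathcal C).$$

*Proof.* By the chain rule, the left side is $\sum_{j=1}^k H(U_j\mid\mathbf r_k,U^{j-1},\mathcal C)$. Given $U^{j-1}$ and $\mathcal C$, observing $\mathbf r_k$ is equivalent to observing

$$\sum_{i\geqslant1}a_i\,c_{i+j-1}(U_{i+j-1})+\beta^{k-j}\mathbf v .$$

This is $\mathbf r_{k-j+1}$ with the levels renumbered. The pairs $(U_i,d_i)$ are i.i.d., and those with $i<j$ are independent of everything else in this expression. Hence the $j$th term equals $H(U_1\mid\mathbf r_{k-j+1},\mathcal C)$. ∎

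The second lemma answers that question, even for a receiver that knows only the first component code.

**Lemma IV.2** *If $R'<C_\ell$ is fixed and $mB\leqslant nR'$, then $H(U_1\mid\mathbf r_\ell,c_1)\to0$ as $n\to\infty$.*

*Proof.* Put $\mathbf x=c_1(U_1)$. The vectors $d_2,d_3,\ldots$ make the other transmitted words independent and uniform. So $\mathbf r=\mathbf r_\ell$ is $a_1\mathbf x$ plus i.i.d. noise distributed as $Z_\ell$, independent of $(U_1,c_1)$. Let $q$ be the pdf of $Z_\ell$, and put $Q(\mathbf b)=\prod_tq(r_t-a_1b_t)$.

For $u\ne U_1$, the word $c_1(u)$ is uniform given $(U_1,\mathbf x,\mathbf r)$. Indeed, $G(u-U_1)$ is uniform, and $d_1$ makes $\mathbf x$ independent of $(G,U_1)$. Bayes' rule and Jensen's inequality therefore give

$$H(U_1\mid\mathbf r,c_1)=E\log_2\frac{\sum_uQ(c_1(u))}{Q(\mathbf x)}\leqslant E\log_2\Big(1+2^{nR'}\prod_{t=1}^nL_t\Big),$$

where

$$L_t=\frac{q(r_t-a_1)+q(r_t+a_1)}{2q(r_t-a_1x_t)}.$$

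The $L_t$ are i.i.d., with $L_t\geqslant\frac12$, $EL_t\leqslant1$ and $E\log_2L_t=-C_\ell$. For $0<\rho\leqslant1$ we have $\log_2(1+s)\leqslant2s^\rho/\rho$, so the bound is at most $(2/\rho)\,\varphi(\rho)^n$, where $\varphi(\rho)=E(2^{R'}L_1)^\rho$. By dominated convergence, $\varphi'(0^+)=(R'-C_\ell)\ln2<0$. Since $\varphi(0)=1$, some $\rho$ has $\varphi(\rho)<1$. ∎

**Theorem IV.1** *Let $0<w<1$, and suppose that $0<R\leqslant C_\ell$ for all $\ell$. Then the distortions $4^{-kB}$, $k\geqslant1$, are simultaneously achievable at bandwidth expansion $B/R$ by deterministic encoders of the form (2). Every channel input has power exactly one. Each component code has rate tending to $R$ and vanishing error probability on the memoryless channel with noise $Z_1$.*

*Proof.* Take $0<R'<R$ and $m=\lfloor nR'/B\rfloor$. For a realization of $\mathcal C$, let $h_k$ be the equivocation of $U^k$ at receiver $k$. Let $g_k$ be the equivocation of the code $c_k$ on the memoryless channel with noise $Z_1$. By the two lemmas, and because dropping conditions cannot lower entropy,

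$$Eh_k\leqslant\sum_{\ell=1}^kH(U_1\mid\mathbf r_\ell,c_1)\to0,\qquad Eg_k=H(U_1\mid\mathbf r_1,c_1)\to0 .$$

Also, $G$ has a zero row with probability at most $n2^{-mB}\to0$. Consequently

$$\Delta=\mathbf 1\{G\text{ has a zero row}\}+\sum_{k\geqslant1}2^{-k}\min\{1,h_k+g_k\}$$

has mean tending to zero. This holds for each $R'<R$, so it still holds if $R'$ increases to $R$ slowly enough with $n$. For each $n$, fix a realization with $\Delta\leqslant E\Delta$. Then $n/m\to B/R$, and $h_k,g_k\to0$ for every $k$. For large $n$ no row of $G$ is zero, so the coded symbols at time $t$ are independent fair signs and $Ey_t^2=\sum_ja_j^2=1$.

Guessing the most probable value errs with probability at most the equivocation, because $1-\max p\leqslant-\log_2\max p\leqslant H(p)$ for any distribution $p$. Applied to $g_k$, this proves the claim about the component codes.

Finally, $U^k$ confines $S$ to a cube of side $2\sqrt3\cdot2^{-kB}$, whose center has mean-squared error $4^{-kB}$ per sample. Receiver $k$ outputs the center of the most probable cube. A wrong cube costs at most $12$ per sample, so

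$$D_k\leqslant4^{-kB}+12h_k\longrightarrow4^{-kB}.\qquad∎$$

**Corollary IV.1 (Santhi and Vardy)** *Let the noise be Gaussian or, more generally, let $C_\ell\geqslant C$ for all $\ell$. Then the distortions $4^{-kB}$ are simultaneously achievable at bandwidth expansion $B/C$, with capacity-achieving binary codes for the noise $Z_1$. In particular, so are the distortions $(1-w)^{kB}$ for every $w\leqslant3/4$.*

*Proof.* Take $R=C$. A Gaussian $V$ has the law of $\beta V+V'$ for an independent $V'$. Thus $Z_\ell$ has the law of $Z_{\ell+1}+\beta^{\ell-1}V'$, and data processing gives $C_\ell\leqslant C_{\ell+1}$. ∎

The same proof applies to any noise with such a decomposition, for example Laplace noise.

### *A. Discussion and Example*

**The slope.** Let the noise be Gaussian. For $w\geqslant3/4$ we have $|\sum_{j\geqslant2}a_jX_j|<a_1$ almost surely. The sign of the output then reveals $X_1$ with error probability tending to zero as $\gamma\to\infty$, and so $C\to1$.

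Given $R<1$, take $w=3/4$ and choose $\gamma$ with $C\geqslant R$. A receiver with SNR $\Gamma\in[4^{k-1}\gamma,4^k\gamma)$ can imitate receiver $k$ by adding noise, and achieves $4^{-kB}<(\gamma/\Gamma)^B$. A receiver with $\Gamma<\gamma$ can output zero. Hence one family of encoders with expansion $B/R$ achieves

$$D\leqslant(1+\gamma)^B(1+\Gamma)^{-B}\qquad\text{at every SNR }\Gamma .$$

This is the form of the result announced in the abstract of [SV06].

**Prescribed component codes.** For Gaussian noise, $u\mapsto Gu$ may be replaced by any binary code that has fair coordinates and error probability $\varepsilon\to0$ on the channel with noise $Z_1$. To see this, let $e(A\mid W)$ be the least probability of error in guessing $A$ from $W$. Applying two optimal rules in turn shows that

$$e(A,A'\mid W)\leqslant e(A\mid W)+e(A'\mid A,W).$$

So Lemma IV.1 holds as an upper bound with $e$ in place of $H$. Each term on its right is at most $\varepsilon$: adding noise to $\mathbf r_\ell$ and multiplying by $(-1)^{d_1}$ produces the design channel, since $Z_1$ is symmetric. The cosets are then fixed as in Theorem IV.1.

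## V. Necessity of the Hypotheses

The statement in [SV06] does not restrict $w$ and allows a general noise pdf. The following examples show that it cannot be proved in that generality. They play no part in the proof above.

### *A. Weights Above $3/4$*

Recovering $kB$ binary digits leaves distortion $4^{-kB}$, whatever the weight. For $w>3/4$ the value $(1-w)^{kB}$ is smaller than this, and it fails already for Gaussian noise.

First take any $w>3/4$ and any encoder $\mathbf y=\sum_ja_j\mathbf x_j(S)$ with $\mathbf x_j\in\{\pm1\}^n$. The first $k$ words carry at most $nk$ bits. The rest of the signal has amplitude at most $\beta^{k-1}A$, where $A=\sum_{j\geqslant2}a_j$. Therefore

$$I(S;\mathbf r_k)\leqslant n(k+\kappa),\qquad\kappa=\tfrac12\log_2(1+\gamma A^2).$$

At expansion $B/C$, the bound (1) gives $\liminf D_k\geqslant0.7\cdot4^{-(k+\kappa)B/C}$. Since $C\to1$, we can choose $\gamma$ with $4^{-1/C}>1-w$. The lower bound then exceeds $(1-w)^{kB}$ for large $k$. So $3/4$ is the exact threshold for encoders of this form.

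For $w=15/16$ and $\gamma=1/2$, no encoder of any form attains the stated value. Put $T=E[X_1\mid a_1X_1+Z_1]$. Pinsker's inequality and comparison with the best linear estimate give

$$C\geqslant\frac{ET^2}{2\ln2}\geqslant\frac{w\gamma}{2(1+\gamma)\ln2}.$$

On the other hand, $I(S;\mathbf r_1)\leqslant\frac n2\log_2(1+\gamma)\leqslant n\gamma/(2\ln2)$. At expansion $B/C$, receiver 1 therefore obtains at most $B(1+\gamma)/w=1.6B$ bits per sample in the limit. By (1),

$$\liminf D_1\geqslant0.7\cdot4^{-1.6B}>4^{-2B}=(1-w)^B .$$

### *B. Arbitrary Noise*

Let $w=3/4$ and $V=5J+W$, where $J$ is uniform on $\{-M,\ldots,M\}$ and $W$ is independent and uniform on $[-\frac12,\frac12]$. Since $\sum_ja_j+\frac12=\sqrt3+\frac12<\frac52$, the output of receiver 1 determines $J$. Hence $C$ is a positive constant independent of $M$.

We have $h(V)=\log_2(2M+1)$ and $\operatorname{Var}V\leqslant\frac{25}{12}(2M+1)^2$. Let $k$ be the last receiver whose noise variance $\sigma^2$ is at least one. Its channel has capacity at most

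$$\tfrac12\log_2(4\pi e\sigma^2)-h(\beta^{k-1}V)\leqslant\tfrac12\log_2\frac{25\pi e}{3}<4 .$$

By (1), every encoder of expansion $B/C$ has $\liminf D_k\geqslant0.7\cdot4^{-4B/C}$. But $k\to\infty$ as $M\to\infty$, so this exceeds $4^{-kB}$ for large $M$. Some condition on the noise is therefore needed. Theorem IV.1 still applies to every noise pdf, with $\inf_\ell C_\ell$ in place of $C$.

## VI. Comparison with Prior Arguments

The proof in [SV06] establishes a self-similarity relation for the density of the signal, invokes capacity-achieving codes, and inducts over the stages of a decoder that re-encodes, subtracts and rescales. It leaves two further steps unproved:

- The interfering levels are treated as memoryless noise, although a code of rate below one does not emit i.i.d. fair bits.
- A code designed for one SNR is assumed to work at all higher ones.

In the present proof, the equation $a_{j+1}=\beta a_j$ replaces the study of the density. The receiver makes a single decision, so there are no stages and no error propagation. Dropping the other cosets from the conditioning makes the interference exactly memoryless. One ensemble serves all SNRs, so passing to a better channel requires only the scalar inequality $C_\ell\geqslant C$.

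The ingredients are known, and our contribution is their arrangement around Lemma IV.1. The bit-plane encoder and its weights are from [SV06]. The chain rule is the classical counterpart of multistage decoding in multilevel coding [IH77, WFH99], and the version with $e$ in Section IV-A is essentially the cancellation argument of [SV06]. Random coset codes go back to Elias (see [Gal68, Section 6.2]), and Hern and Narayanan [HN10] also use a different coset of one linear code at each level. Lemma IV.2 is a standard kind of estimate: its Jensen step parallels that of Yassaee, Aref and Gohari [YAG13], and Tan and Hayashi [TH16] prove sharper equivocation bounds for random hashing. The bound on error probability by equivocation is due to Rényi [Ren66].

## VII. Summary

The distortion theorem for analog codes follows from the chain rule, one use of Jensen's inequality and an averaging argument. For Gaussian noise, a single sequence of deterministic encoders with expansion $B/C$ achieves distortion $4^{-kB}$ at SNR $\gamma/(1-w)^{k-1}$ for all $k$. This gives the value stated by Santhi and Vardy throughout $w\leqslant3/4$, which is the full range in which their form of encoder attains it for every $\gamma$.
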